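\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MA}{\mathsf{MA}}
\newcommand{\gma}{\mathsf{GMA}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{Add}
\newcommand{\s}{\subseteq}

\subjclass[2020]{Primary 03E02; Secondary 03E35, 03E50, 03E55}

\title[Positive Ramsey relations over partitions]{Positive Ramsey relations over partitions\\ at all cardinals and in all dimensions}
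\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kojman, Rinot and Stepr\={a}ns derived from a generalized Martin's Axiom a partition of $[\lambda^+]^2$ into $\lambda$ cells such that, for every $\lambda$-coloring, $\lambda^+$ is the union of $\lambda$ sets that are homogeneous over the partition.
We extend this from $\lambda^+$ to every cardinal covered by the axiom, and from pairs to all finite sets at once.
In particular, under Martin's Axiom, an uncountable cardinal carries a countable partition of this kind if and only if it is smaller than the continuum.

For singular $\lambda$, the corresponding statement is refuted in $\zfc$. With fewer than $\lambda$ colors it is consistent, even for a strong limit $\lambda$. Two questions of Kojman, Rinot and Stepr\={a}ns are thereby answered.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ramsey relations}
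The symbol $\kappa\rightarrow(\nu)^n_\theta$ says that every coloring $c:[\kappa]^n\rightarrow\theta$ is constant on $[X]^n$ for some $X\s\kappa$ of size $\nu$. The weaker symbol $\kappa\rightarrow[\nu]^n_\theta$ asks only that some color be missing from $[X]^n$.
Ramsey \cite{ramsey} proved $\aleph_0\rightarrow(\aleph_0)^n_2$ for every $n$, but little of this survives at accessible uncountable cardinals.
Sierpi\'nski \cite{sierpinski} showed that $2^{\aleph_0}\nrightarrow(\aleph_1)^2_2$, and Todor\v{c}evi\'c showed that $\lambda^+\nrightarrow[\lambda^+]^2_{\lambda^+}$ for every regular $\lambda$ \cite{tod87} and that $\aleph_2\nrightarrow[\aleph_1]^3_{\aleph_0}$ \cite{tod94}.
For uncountable $\kappa$, the relation $\kappa\rightarrow(\kappa)^2_2$ is equivalent to weak compactness, and homogenizing all finite dimensions at once on a set of size $\kappa$ takes a Ramsey cardinal.

\subsection{Ramsey relations over partitions}
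Chen-Mertens, Kojman and Stepr\={a}ns \cite{cks} initiated the study of these relations relative to a fixed partition.
Let $p:[\kappa]^{<\omega}\rightarrow\mu$ be a partition into $\mu$ \emph{cells} and let $c:[\kappa]^{<\omega}\rightarrow\theta$ be a coloring.
A set $X\s\kappa$ is \emph{$(p,c)$-homogeneous} iff
$$p(u)=p(v)\implies c(u)=c(v)$$
for all finite $u,v\s X$ of the same size. As in \cite{krs1}, $z_p(c)$ is the least number of $(p,c)$-homogeneous sets that cover $\kappa$.
We write $\kappa\rightarrow_p(\nu)^{<\omega}_\theta$ iff every such $c$ has a $(p,c)$-homogeneous set of size $\nu$.
The same notions make sense for functions on $[\kappa]^n$. Likewise, $\kappa\rightarrow_p[\nu]^n_\theta$ says that for every $c:[\kappa]^n\rightarrow\theta$ there are $X\in[\kappa]^\nu$ and $\tau:\mu\rightarrow\theta$ with $c(u)\neq\tau(p(u))$ for all $u\in[X]^n$.

In \cite{cks}, a countable partition $p$ satisfying $\aleph_1\rightarrow_p[\aleph_1]^2_{\aleph_1}$ was obtained by forcing.
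Kojman, Rinot and Stepr\={a}ns \cite[Theorem~A(1)]{krs1} then proved that if $\lambda^{<\lambda}=\lambda$ and the generalized Martin's Axiom $\gma_{\lambda^+}$ holds, then some $p:[\lambda^+]^2\rightarrow\lambda$ satisfies $z_p(c)\le\lambda$ for all $c:[\lambda^+]^2\rightarrow\lambda$.
In \cite{krs3} they showed that, for $\lambda=\aleph_0$, this conclusion is compatible with a strongly Luzin set.

The partitions used in \cite{krs1} for this purpose have injective fibers, that is, $p(\cdot,\beta)$ is one-to-one on $\beta$ for every $\beta$. With $\lambda$ cells this is impossible beyond $\lambda^+$. The hypothesis $\lambda^{<\lambda}=\lambda$ also excludes successors of singular cardinals.
Accordingly, \cite[Question~5.2]{krs2} asks whether any positive relation over a small partition can hold at the successor of a singular cardinal, and it is also asked in \cite[\S5]{krs2} whether $\aleph_2\rightarrow_p[\aleph_1]^3_{\aleph_0}$ is consistent for a small partition $p$.

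\subsection{The results}
Our main theorem removes the restrictions on the cardinal and on the dimension. Here $\gma(\lambda,\nu)$ is the generalized Martin's Axiom for $\nu$ many dense sets (Definition~\ref{defgma}). Its consistency needs no large cardinals.

\begin{thma}
Suppose that $\lambda=\lambda^{<\lambda}<\kappa$ are infinite cardinals and that $\gma(\lambda,\kappa^{<\lambda})$ holds.
Then there is a partition $p:[\kappa]^{<\omega}\rightarrow\lambda$ such that for every coloring $c:[\kappa]^{<\omega}\rightarrow\lambda$ there is a decomposition $\kappa=\biguplus_{\iota<\lambda}X_\iota$ into sets of size $\kappa$ satisfying
$$|\{c(u)\mid u\in[X_\iota]^n\ \&\ p(u)=\epsilon\}|=1$$
for all $\iota,\epsilon<\lambda$ and $0<n<\omega$.

In particular, for every uncountable $\kappa$, $\MA_\kappa(K)$ implies $\kappa\rightarrow_p(\kappa)^{<\omega}_{\aleph_0}$ for some partition $p$ with countably many cells.
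\end{thma}

For $\kappa=\lambda^+$ the hypothesis follows from that of \cite[Theorem~A(1)]{krs1}, and the latter theorem is the case $n=2$.
Taking $\lambda=\aleph_0$ and $\kappa=\aleph_{\omega+1}$ or $\kappa=\aleph_2$ answers the two questions above in the affirmative.
The range of $\kappa$ cannot be enlarged, since the conclusion fails in $\zfc$ for every $\kappa\ge2^\lambda$ (Proposition~\ref{upper}). Thus, under Martin's Axiom, the conclusion for $\lambda=\aleph_0$ holds at an uncountable $\kappa$ precisely when $\kappa<2^{\aleph_0}$.

The proof applies the axiom twice. The second application uses the homogenizing poset of \cite{krs1}, adapted to finite sets. The first one produces the partition. The difficulty is that the chain condition of the homogenizing poset concerns all $\lambda^+$-sequences of conditions, and these are too many to be handled by dense sets. We reduce them to $\kappa$ many test colorings, obtained by projecting $\kappa$ to $\lambda^+$ along ladders at the points of cofinality $\lambda^+$.

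Theorem~A yields the consistency of its conclusion for every regular $\lambda$ and every $\kappa>\lambda$. For singular $\lambda$ no such result is possible.

\begin{thmb}
Suppose that $\lambda$ is a singular cardinal. For every partition $p:[\lambda^+]^2\rightarrow\lambda$ there is a coloring $c:[\lambda^+]^2\rightarrow\lambda$ such that, for all $X\in[\lambda^+]^{\lambda^+}$ and $\nu<\lambda$, there is $\epsilon<\lambda$ with
$$|\{c(\alpha,\beta)\mid(\alpha,\beta)\in[X]^2\ \&\ p(\alpha,\beta)=\epsilon\}|>\nu.$$
In particular, $\lambda^+\nrightarrow_p(\lambda^+)^2_\lambda$.
\end{thmb}

With any fixed number $\theta<\lambda$ of colors, Theorem~A does give a consistent positive relation at the successor of a singular $\lambda$, but in a model where $\lambda$ is not a strong limit. Our last theorem deals with strong limits. By Theorem~B, its number of colors is optimal.

\begin{thmc}
Suppose that $\gch$ holds, $\lambda$ is supercompact and $\kappa>\lambda$. In some forcing extension preserving all cardinals $\ge\lambda$, the cardinal $\lambda$ is a strong limit of cofinality $\omega$, and there is $p:[\kappa]^{<\omega}\rightarrow\lambda$ such that $z_p(c)\le\lambda$ for all $\theta<\lambda$ and $c:[\kappa]^{<\omega}\rightarrow\theta$.

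In particular, it is consistent that $\lambda$ is a singular strong limit and that one partition $p$ with $\lambda$ cells satisfies $\lambda^+\rightarrow_p(\lambda^+)^{<\omega}_\theta$ for all $\theta<\lambda$.
\end{thmc}

Large cardinals are needed for Theorem~C, because by Proposition~\ref{upper} its conclusion violates the Singular Cardinals Hypothesis.

\section{Preliminaries}

The letter $\lambda$ always stands for an infinite cardinal, and $\kappa$ for a cardinal above $\lambda$, possibly singular.
If $a$ is a set of ordinals and $k<\otp(a)$, then $a(k)$ is the $k$-th element of $a$. Members of $[\kappa]^2$ are written as increasing pairs. We put $E^\nu_\mu:=\{\alpha<\nu\mid\cf(\alpha)=\mu\}$.

For the rest of this section, $\lambda^{<\lambda}=\lambda$. In particular, $\lambda$ is regular.

\begin{defn}
A statement $\varphi(i,j)$ about pairs $i<j<\lambda^+$ holds \emph{regressively} iff there are a club $D\s\lambda^+$ and a regressive map $h$ on $D\cap E^{\lambda^+}_\lambda$ such that $\varphi(i,j)$ holds for all $i<j$ in $\dom(h)$ with $h(i)=h(j)$.
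\end{defn}

The conjunction of two statements that hold regressively also holds regressively, as one sees by passing to a club of ordinals closed under a pairing function. If $t$ maps $\lambda^+$ into a set of size at most $\lambda$, then $t(i)=t(j)$ holds regressively.

Two sets of ordinals are \emph{twins} iff they have the same order type and the order isomorphism between them fixes every point of their intersection.

By a \emph{chain} we mean a continuous increasing sequence $\langle M_i\mid i<\lambda^+\rangle$ of elementary submodels of a large $H_\chi$, each of size $\lambda$, with $\lambda+1\s M_0$ and $M_i\in M_{i+1}$. The next lemma is a standard form of the $\Delta$-system lemma.

\begin{lemma}\label{delta}
Let $\vec a=\langle a_i\mid i<\lambda^+\rangle$ be a sequence in $[\kappa]^{<\lambda}$, let $\langle M_i\mid i<\lambda^+\rangle$ be a chain with $\vec a\in M_0$, and put $S:=\{i\in E^{\lambda^+}_\lambda\mid M_i\cap\lambda^+=i\}$.
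\begin{enumerate}
\item ${}^{<\lambda}M_i\s M_i$ for $i\in S$, and $a_i\s M_j$ for $i<j$ in $S$.
\item If $t_i\in M_i$ for all $i\in S$, then, regressively, $i,j\in S$ and $t_i=t_j$.
\item Regressively, $a_i$ and $a_j$ are twins and $a_i\cap a_j=a_i\cap M_i=a_j\cap M_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every set of size at most $\lambda$ that belongs to $M_k$ is a subset of $M_k$. So ${}^{<\lambda}M_k\s M_{k+1}$ for all $k$, and the first assertion follows from $\cf(i)=\lambda$. The second follows from $a_i\in M_j$.

(2) Fix an injection $b:\bigcup_iM_i\rightarrow\lambda^+$. For club many $i$, both $M_i\cap\lambda^+=i$ and $b[M_i]\s i$. On this club, let $h(i):=b(t_i)$.

(3) Apply (2) to $t_i:=(\otp(a_i),\{(k,a_i(k))\mid a_i(k)\in M_i\})$. If $i<j$ and $t_i=t_j$, then $a_i\cap M_i$ and $a_j\cap M_j$ are the same set, and it occupies the same positions in $a_i$ and in $a_j$. This set equals $a_i\cap a_j$, because $a_i\s M_j$.
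\end{proof}

Given two sets $a$ and $b$, a set $u\s a\cup b$ is \emph{mixed} iff $u\nsubseteq a$ and $u\nsubseteq b$. For $\gamma<\kappa$, let $B_\gamma$ be the interval $[\lambda\cdot\gamma,\lambda\cdot\gamma+\lambda)$. These intervals split $\kappa$ into $\kappa$ sets of size $\lambda$.

\begin{defn}
Let $p:[\kappa]^{<\omega}\rightarrow\lambda$ be a partition.
\begin{itemize}
\item $p$ is \emph{separating} iff for every sequence $\langle a_i\mid i<\lambda^+\rangle$ in $[\kappa]^{<\lambda}$ the following holds regressively: if $u,v\in[a_i\cup a_j]^{<\omega}$, $u$ is mixed and $p(u)=p(v)$, then $u=v$.
\item $p$ is \emph{Cohen} iff for all $a\in[\kappa]^{<\lambda}$, $g:[a]^{<\omega}\rightarrow\lambda$ and $\gamma<\kappa$ there is $\beta\in B_\gamma\setminus a$ such that $p(u\cup\{\beta\})=g(u)$ for all $u\in[a]^{<\omega}$.
\item $p$ \emph{captures} a coloring $d:[\kappa]^{<\omega}\rightarrow\lambda$ iff there are $f:\kappa\rightarrow\lambda$ and $\tau:\lambda\rightarrow\lambda$ such that, for every $u\in[\kappa]^{<\omega}$,
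$$\bigl(\forall\alpha\in u\ \ f(\alpha)\le d(u)\bigr)\implies d(u)=\tau(p(u)).$$
\end{itemize}
\end{defn}

The second notion is modeled on the Cohen fibers of \cite{krs1}. The first takes the place of injective and almost-disjoint fibers.

\section{Relations over partitions from forcing axioms}

Stronger conditions are smaller. Suppose that $\lambda^{<\lambda}=\lambda$, and call a poset \emph{$\lambda$-suitable} iff:
\begin{enumerate}
\item[(a)] any two compatible conditions have a greatest lower bound;
\item[(b)] any decreasing sequence of length $<\lambda$ has a greatest lower bound;
\item[(c)] it has the $\lambda^+$-stationary chain condition, that is, for any sequence $\langle q_i\mid i<\lambda^+\rangle$ of conditions, regressively, $q_i$ and $q_j$ are compatible.
\end{enumerate}

\begin{defn}\label{defgma}
$\gma(\lambda,\nu)$ is the statement that, in any $\lambda$-suitable poset of size at most $\nu$, any $\nu$ dense sets are met by a filter.
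\end{defn}

\begin{fact}[Shelah \cite{sh80}; see also {\cite[\S1]{cdmms}}]\label{con}
Suppose that $\gch$ holds, $\lambda$ is regular and $\nu>\lambda$. Then $\lambda^{<\lambda}=\lambda$ and $\gma(\lambda,\nu)$ hold in some cofinality-preserving extension with no new sequences of ordinals of length $<\lambda$.
\end{fact}

\begin{remark}\label{basic}
Applying $\gma(\lambda,\nu)$, for $\nu\ge\lambda$, to the tree ${}^{<\lambda}2$ shows that $2^\lambda>\nu$.
The axiom $\gma_{\lambda^+}$ of \cite{krs1} concerns $\lambda^+$ dense sets in $\lambda$-suitable posets of size $<2^\lambda$. It gives $2^\lambda>\lambda^+$ in the same way, and hence implies $\gma(\lambda,\lambda^+)$.
An $\aleph_0$-suitable poset is Knaster by Fodor's lemma. So $\gma(\aleph_0,\nu)$ follows from $\MA_\nu(K)$, which is Martin's Axiom for $\nu$ dense sets in Knaster posets.
\end{remark}

We first show that separating partitions suffice. For $p,c:[\kappa]^{<\omega}\rightarrow\lambda$, let $\mathbb Q(p,c)$ consist of all functions $f:a\rightarrow\lambda$ with $a\in[\kappa]^{<\lambda}$ such that $f^{-1}\{\iota\}$ is $(p,c)$-homogeneous for every $\iota<\lambda$. The order is reverse inclusion. The version of this poset for pairs, and the density arguments below, come from \cite[\S3]{krs1}.

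\begin{thm}\label{homog}
Suppose that $\lambda^{<\lambda}=\lambda$ and that $p:[\kappa]^{<\omega}\rightarrow\lambda$ is separating and Cohen. For every $c:[\kappa]^{<\omega}\rightarrow\lambda$, the poset $\mathbb Q(p,c)$ is $\lambda$-suitable, and it has $\kappa$ dense sets such that any filter meeting them yields a decomposition as in Theorem~A.
\end{thm}
\begin{proof}
A function from a member of $[\kappa]^{<\lambda}$ to $\lambda$ is a condition iff all of its finite restrictions are conditions. So Clauses (a) and (b) hold, with unions as greatest lower bounds.

\begin{claim}
For all $\alpha,\gamma<\kappa$, $\iota,\epsilon<\lambda$ and $0<n<\omega$, the following sets are dense:
\begin{enumerate}
\item $\{f\mid\alpha\in\dom(f)\}$;
\item $\{f\mid f^{-1}\{\iota\}\cap B_\gamma\neq\emptyset\}$;
\item $\{f\mid p(u)=\epsilon\text{ for some }u\in[f^{-1}\{\iota\}]^n\}$.
\end{enumerate}
\end{claim}
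\begin{proof}
Let $f:a\rightarrow\lambda$ be a condition.

(1) If $\alpha\notin a$, send $\alpha$ to an ordinal outside the range of $f$.

(2) Let $g:[a]^{<\omega}\rightarrow\lambda$ be an injection that avoids $p[[a]^{<\omega}]$, and let $\beta\in B_\gamma\setminus a$ be given for $g$ by the Cohen property. Among the finite subsets of $a\cup\{\beta\}$, each one that contains $\beta$ is alone in its cell. Hence $f\cup\{(\beta,\iota)\}$ is a condition.

(3) By (2), we may assume that there is $u_0\s f^{-1}\{\iota\}$ of size $n-1$. We may also assume that $f$ is not yet in the set. Argue as in (2), using an injection $g$ with $g(u_0)=\epsilon$ whose other values avoid $p[[a]^{<\omega}]$. Then $u_0\cup\{\beta\}$ is the only $n$-element subset of $f^{-1}\{\iota\}\cup\{\beta\}$ in the cell $\epsilon$, and every other new set is alone in its cell. So $f\cup\{(\beta,\iota)\}$ is a condition in the required set.
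\end{proof}

If a filter $G$ meets all of these sets, then the sets $X_\iota:=(\bigcup G)^{-1}\{\iota\}$ form a decomposition as required.

It remains to check Clause~(c). Let $f_i:a_i\rightarrow\lambda$ be conditions, for $i<\lambda^+$. There are only $\lambda$ isomorphism types of structures $(a_i,{<},f_i,p,c)$, where $p$ and $c$ are restricted to $[a_i]^{<\omega}$. So all of the following hold regressively:
\begin{itemize}
\item $a_i$ and $a_j$ are twins, say via $\sigma:a_i\rightarrow a_j$;
\item $f_j\circ\sigma=f_i$, and $p(\sigma[u])=p(u)$ and $c(\sigma[u])=c(u)$ for all $u\in[a_i]^{<\omega}$;
\item among the finite subsets of $a_i\cup a_j$, each mixed one is alone in its cell.
\end{itemize}
For such $i<j$, the union $f:=f_i\cup f_j$ is a function. Suppose that $u\neq v$ are finite subsets of $f^{-1}\{\iota\}$ of the same size with $p(u)=p(v)$. Neither is mixed. Replace each of them that is not contained in $a_i$ by its preimage under $\sigma$. This preserves sizes, cells and colors, and produces two subsets of $f_i^{-1}\{\iota\}$. Therefore $c(u)=c(v)$, and $f$ is a condition.
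\end{proof}

Next, we reduce separation to capturing $\kappa$ many colorings.

\begin{defn}\label{test}
Suppose that $\lambda^{<\lambda}=\lambda$ and $\kappa\le2^\lambda$. Put $\Gamma:=\{\delta\le\kappa\mid\cf(\delta)=\lambda^+\}$, and fix:
\begin{itemize}
\item distinct functions $r_\alpha\in{}^\lambda2$, for $\alpha<\kappa$;
\item a map $e:\lambda^+\times\lambda^+\rightarrow\lambda$ such that $e(\cdot,y)$ is injective on $y$ for each $y$, and $e(x,y)=0$ whenever $x\ge y$;
\item a cofinal set $C_\delta\s\delta$ of order type $\lambda^+$, for each $\delta\in\Gamma$.
\end{itemize}
Define $\pi_\delta:\kappa\rightarrow\lambda^+$ by $\pi_\delta(\alpha):=\otp(C_\delta\cap\alpha)$ if $\alpha<\delta$, and $\pi_\delta(\alpha):=0$ otherwise.
For $w\in[\Gamma]^{<\omega}$ and $u\in[\kappa]^{<\omega}$, consider the finite table
$$T_w(u):=\bigl\langle e\bigl(\pi_\delta(u(k)),\pi_{\delta'}(u(l))\bigr)\bigm|\delta,\delta'\in w,\ k,l<|u|\bigr\rangle,$$
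and let $m_w(u)$ be the supremum of its entries. The \emph{$w$-data} of $u$ is the triple
$$\bigl(|u|,\ T_w(u),\ \langle r_{u(k)}\restriction m_w(u)\mid k<|u|\rangle\bigr).$$
At most $\lambda$ such triples occur. Assigning distinct codes to them by recursion, we obtain $d_w:[\kappa]^{<\omega}\rightarrow\lambda$ such that $d_w(u)\ge m_w(u)$ for all $u$, and $d_w(u)=d_w(v)$ iff $u$ and $v$ have the same $w$-data.
We call $\langle d_w\mid w\in[\Gamma]^{<\omega}\rangle$ a \emph{test family}.
\end{defn}

A test family has at most $\kappa$ members. It remains a test family in every cofinality-preserving extension with no new sequences of ordinals of length $<\lambda$.

\begin{thm}\label{key}
If $p:[\kappa]^{<\omega}\rightarrow\lambda$ captures every member of a test family, then $p$ is separating.
\end{thm}
\begin{proof}
Let $f_w$ and $\tau_w$ witness that $p$ captures $d_w$, and let $\vec a=\langle a_i\mid i<\lambda^+\rangle$ be a sequence in $[\kappa]^{<\lambda}$. Let $Z$ be the closure of $\{\kappa\}\cup\bigcup_ia_i$ in the order topology, so that $|Z|\le\lambda^+$.
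Fix a chain $\langle M_i\mid i<\lambda^+\rangle$ with $\kappa,\vec a,Z,\langle C_\delta\mid\delta\in\Gamma\rangle\in M_0$, and let $S$ be as in Lemma~\ref{delta}. For $i\in S$ and $\alpha\in a_i\setminus M_i$, put
$$\delta_i(\alpha):=\min\bigl((Z\cap M_i)\setminus\alpha\bigr).$$
This is well defined since $\kappa\in Z\cap M_i$, and it is strictly greater than $\alpha$.

\begin{claim}\label{position}
The ordinal $\delta:=\delta_i(\alpha)$ belongs to $\Gamma$, and $i\le\pi_\delta(\alpha)<j$ for every $j\in S$ above $i$.
\end{claim}
\begin{proof}
The ordinal $\sup(Z\cap\delta)$ lies in $Z\cap M_i$ and is at least $\alpha$, so it equals $\delta$. Thus $\delta$ is a limit point of $Z$, and $\cf(\delta)\le\lambda^+$.
By elementarity, every element of $M_i\cap\delta$ lies below an element of $Z\cap M_i\cap\delta$. By the minimality of $\delta$, it follows that $M_i\cap\delta\s\alpha$.
If $\cf(\delta)\le\lambda$, then $M_i\cap\delta$ would be cofinal in $\delta$. So $\delta\in\Gamma$.

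The first $i$ elements of $C_\delta$ lie in $M_i\cap\delta$, hence below $\alpha$, and so $\pi_\delta(\alpha)\ge i$. Finally, $\alpha,\delta\in M_j$, and so $\pi_\delta(\alpha)\in M_j\cap\lambda^+=j$.
\end{proof}

Write $x_i(\alpha):=\pi_{\delta_i(\alpha)}(\alpha)$ and $\Gamma_i:=\{\delta_i(\alpha)\mid\alpha\in a_i\setminus M_i\}$. For each $i\in S$, use the regularity of $\lambda$ to choose a nonzero $\eta_i<\lambda$ such that:
\begin{enumerate}
\item[(i)] $f_w(\alpha)<\eta_i$ and $\tau_w(p(v))<\eta_i$ for all $w\in[\Gamma_i]^{<\omega}$, $\alpha\in a_i$ and $v\in[a_i]^{<\omega}$;
\item[(ii)] $e(x_i(\alpha),x_i(\beta))<\eta_i$ for all $\alpha,\beta\in a_i\setminus M_i$;
\item[(iii)] the map $\alpha\mapsto r_\alpha\restriction\eta_i$ is injective on $a_i$.
\end{enumerate}
For $\beta\in a_i\setminus M_i$, the map $e(\cdot,x_i(\beta))$ is injective on $i$, so it takes values below $\eta_i$ at fewer than $\lambda$ points of $i$. As $\cf(i)=\lambda$, there is $\zeta_i<i$ such that:
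\begin{enumerate}
\item[(iv)] $e(x,x_i(\beta))\ge\eta_i$ whenever $\zeta_i\le x<i$ and $\beta\in a_i\setminus M_i$.
\end{enumerate}
By Lemma~\ref{delta}(1), the model $M_i$ contains the tuple
$$t_i:=\bigl(\eta_i,\ \zeta_i,\ \langle r_{a_i(k)}\restriction\eta_i\mid k<\otp(a_i)\rangle,\ \{(k,\delta_i(a_i(k)))\mid a_i(k)\notin M_i\}\bigr).$$

By Lemma~\ref{delta}, it suffices to verify separation for $i<j$ in $S$ such that $t_i=t_j$, the sets $a_i$ and $a_j$ are twins, and
$$a:=a_i\cap a_j=a_i\cap M_i=a_j\cap M_j.$$
Let $\sigma:a_i\rightarrow a_j$ be the order isomorphism and put $\eta:=\eta_i=\eta_j$. Each $\alpha\in(a_i\cup a_j)\setminus a$ belongs to just one of $a_i$ and $a_j$, so we may write $\delta(\alpha)$ and $x(\alpha)$ without subscripts. The map $\sigma$ preserves both $\delta(\alpha)$ and $r_\alpha\restriction\eta$. In particular, $\Gamma_i=\Gamma_j$.

\begin{claim}\label{sides}
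For $\alpha,\beta\in(a_i\cup a_j)\setminus a$, we have $e(x(\alpha),x(\beta))\ge\eta$ iff $\alpha\in a_i$ and $\beta\in a_j$.
\end{claim}
\begin{proof}
If $\alpha\in a_i$ and $\beta\in a_j$, then $\zeta_j=\zeta_i<i\le x(\alpha)<j$ by Claim~\ref{position}, and (iv) applies to $j$.
If $\alpha\in a_j$ and $\beta\in a_i$, then $x(\beta)<j\le x(\alpha)$, so the value is $0$.
In the two remaining cases, use (ii).
\end{proof}

Now let $u,v\in[a_i\cup a_j]^{<\omega}$ be such that $u$ is mixed and $p(u)=p(v)$. Put
$$w:=\{\delta(\alpha)\mid\alpha\in(u\cup v)\setminus a\}.$$

\begin{claim}\label{same}
The set $v$ is mixed, $m_w(u)\ge\eta$, and $d_w(u)=d_w(v)$.
\end{claim}
\begin{proof}
Pick $\alpha\in u\setminus a_j$ and $\beta\in u\setminus a_i$. Then $e(x(\alpha),x(\beta))$ is an entry of $T_w(u)$, so $d_w(u)\ge m_w(u)\ge\eta$ by Claim~\ref{sides}.
By (i), all values of $f_w$ on $a_i\cup a_j$ are below $\eta$. Hence $d_w(u)=\tau_w(p(u))$.
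It follows that $\tau_w(p(v))\ge\eta$, and so, by (i) again, $v$ is contained in neither $a_i$ nor $a_j$.
The argument just given for $u$ therefore applies to $v$, and $d_w(v)=\tau_w(p(v))=d_w(u)$.
\end{proof}

Thus $u$ and $v$ have the same size $n$, $T_w(u)=T_w(v)$, and $r_{u(k)}\restriction\eta=r_{v(k)}\restriction\eta$ for all $k<n$.
By (iii), for each $k<n$, either $u(k)=v(k)$ or one of the two is the image of the other under $\sigma$. So the set $K:=\{k<n\mid u(k)\notin a\}$ equals $\{k<n\mid v(k)\notin a\}$, we have $u(k)=v(k)$ for $k\notin K$, and $\delta(u(k))=\delta(v(k))$ for $k\in K$.
Comparing the corresponding entries of the two tables gives
$$e\bigl(x(u(k)),x(u(l))\bigr)=e\bigl(x(v(k)),x(v(l))\bigr)\quad\text{for all }k,l\in K.$$
Let $k\in K$. Since $u$ is mixed, Claim~\ref{sides} shows that $u(k)\in a_i$ iff the left-hand side is at least $\eta$ for some $l\in K$. Since $v$ is mixed, $v(k)\in a_i$ iff the right-hand side is at least $\eta$ for some $l\in K$.
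So $u(k)$ and $v(k)$ are both in $a_i$ or both in $a_j$, and by (iii) they are equal. Therefore $u=v$.
\end{proof}

The last ingredient is that any $\kappa$ colorings can be captured at once.

\begin{lemma}\label{capture}
Suppose that $\lambda^{<\lambda}=\lambda$, and let $d_\xi:[\kappa]^{<\omega}\rightarrow\lambda$ be given for $\xi<\kappa$. There are a $\lambda$-suitable poset $\mathbb R$ of size $\kappa^{<\lambda}$ and $\kappa^{<\lambda}$ dense subsets of $\mathbb R$ such that any filter meeting them yields a Cohen partition that captures every $d_\xi$.
\end{lemma}
\begin{proof}
Consider pairs $q=(p_q,f_q)$ of partial functions of size $<\lambda$, where $p_q$ goes from $[\kappa]^{<\omega}$ to $\lambda$ and $f_q$ goes from $\kappa\times\kappa$ to $\lambda$.
Call $u\in\dom(p_q)$ \emph{$\xi$-active in $q$} iff, for every $\alpha\in u$, the value $f_q(\xi,\alpha)$ is defined and is at most $d_\xi(u)$. Let $\mathbb R$ consist of those $q$ that satisfy, for all $\xi<\kappa$:
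\begin{enumerate}
\item[$(*)$] if $u$ and $v$ are $\xi$-active in $q$ and $p_q(u)=p_q(v)$, then $d_\xi(u)=d_\xi(v)$.
\end{enumerate}
The order is coordinatewise reverse inclusion. Requirement $(*)$ holds for $q$ iff it holds for all finite restrictions of $q$, so Clauses (a) and (b) hold, with unions as greatest lower bounds.
Let $s_q$ be the least $s\s\kappa$ with $\dom(p_q)\s[s]^{<\omega}$ and $\dom(f_q)\s s\times s$.

Any condition $q$ can be extended in each of the following ways.
\begin{itemize}
\item A new set $u$ can be put into $\dom(p_q)$, with a value outside the range of $p_q$.
\item A new pair $(\xi,\alpha)$ can be put into $\dom(f_q)$, with a value above $d_\xi(u)$ for all $u\in\dom(p_q)$. No set becomes active as a result.
\item Given $a\in[\kappa]^{<\lambda}$, $g:[a]^{<\omega}\rightarrow\lambda$ and $\gamma<\kappa$, we can pick $\beta\in B_\gamma\setminus(a\cup s_q)$ and give $u\cup\{\beta\}$ the value $g(u)$ for all $u\in[a]^{<\omega}$. None of the new sets is active for any $\xi$.
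\end{itemize}
This describes $\kappa^{<\lambda}$ dense sets. If a filter $G$ meets them, then $p:=\bigcup_{q\in G}p_q$ and $f:=\bigcup_{q\in G}f_q$ are total and $p$ is Cohen. By $(*)$, the color $d_\xi(u)$ is determined by $p(u)$ among those $u$ with $f(\xi,\alpha)\le d_\xi(u)$ for all $\alpha\in u$. That is, $p$ captures $d_\xi$.

For Clause~(c), let $q_i=(p_i,f_i)$ be conditions, for $i<\lambda^+$, and put $s_i:=s_{q_i}$.
Regressively, $s_i$ and $s_j$ are twins, the order isomorphism $\sigma:s_i\rightarrow s_j$ carries $p_i$ to $p_j$ and $f_i$ to $f_j$, and $d_{\sigma(\xi)}(\sigma[u])=d_\xi(u)$ for all $\xi\in s_i$ and $u\in[s_i]^{<\omega}$.
For such $i<j$, the pair $q:=(p_i\cup p_j,f_i\cup f_j)$ consists of functions. Since $\sigma$ fixes $s_i\cap s_j$ pointwise, the restriction of $q$ to $s_i$ is $q_i$, and its restriction to $s_j$ is $q_j$.

Suppose that $u\neq v$ are $\xi$-active in $q$ and that $p_q(u)=p_q(v)$. One of them is nonempty, so $\xi\in s_i\cup s_j$.
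If $\xi\in s_i\setminus s_j$, then $u,v\s s_i$, both are $\xi$-active in $q_i$, and $(*)$ for $q_i$ applies. The case $\xi\in s_j\setminus s_i$ is symmetric.
If $\xi\in s_i\cap s_j$, then each of $u$ and $v$ is $\xi$-active in $q_i$ or in $q_j$. In the latter case its preimage under $\sigma$ is $\xi$-active in $q_i$, with the same cell and the same $d_\xi$-color, because $\sigma(\xi)=\xi$. So $(*)$ for $q_i$ applies again.
In every case $d_\xi(u)=d_\xi(v)$, and $q$ is a common extension of $q_i$ and $q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Remark~\ref{basic}, $\kappa<2^\lambda$, so there is a test family. The axiom, applied to the poset of Lemma~\ref{capture}, gives a Cohen partition $p$ that captures all of its members. By Theorem~\ref{key}, $p$ is separating.
Given a coloring $c$, apply the axiom to $\mathbb Q(p,c)$, which has size $\kappa^{<\lambda}$, and to the dense sets of Theorem~\ref{homog}. The final assertion of the theorem follows from Remark~\ref{basic}.
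\end{proof}

We now show that Theorem~A reaches every cardinal that it possibly could.

\begin{prop}\label{upper}
If $\kappa\ge2^\lambda$, then for every $p:[\kappa]^2\rightarrow\lambda$ there is $c:[\kappa]^2\rightarrow2$ with $z_p(c)>\lambda$.
\end{prop}
\begin{proof}
We may assume that $\kappa=2^\lambda$, so that $\kappa^\lambda=\kappa$ and $\cf(\kappa)>\lambda$. Let $\langle F_\beta\mid\beta<\kappa\rangle$ list, each cofinally often, all functions from a member of $[\kappa]^{\le\lambda}$ to ${}^\lambda2$. For $\alpha<\beta<\kappa$, put
$$c(\alpha,\beta):=1-F_\beta(\alpha)(p(\alpha,\beta))$$
if $\alpha\in\dom(F_\beta)$, and $c(\alpha,\beta):=0$ otherwise.

Suppose that $z_p(c)\le\lambda$, and split $\kappa$ into at most $\lambda$ nonempty $(p,c)$-homogeneous sets $X_\iota$. Choose $\tau_\iota:\lambda\rightarrow2$ with $c=\tau_\iota\circ p$ on $[X_\iota]^2$. Find $\beta$ above all the ordinals $\min(X_\iota)$ such that $F_\beta(\min(X_\iota))=\tau_\iota$ for every $\iota$.
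If $\beta\in X_\iota$ and $\alpha:=\min(X_\iota)$, then $c(\alpha,\beta)\neq\tau_\iota(p(\alpha,\beta))$, which is a contradiction.
\end{proof}

\begin{cor}
Assume Martin's Axiom. For every uncountable $\kappa\le2^{\aleph_0}$, the following are equivalent:
\begin{enumerate}
\item $\kappa<2^{\aleph_0}$;
\item some $p:[\kappa]^{<\omega}\rightarrow\omega$ satisfies $z_p(c)\le\aleph_0$ for all $c:[\kappa]^{<\omega}\rightarrow\omega$;
\item some $p:[\kappa]^{<\omega}\rightarrow\omega$ satisfies $\kappa\rightarrow_p(\kappa)^{<\omega}_{\aleph_0}$;
\item some $p:[\kappa]^2\rightarrow\omega$ satisfies $\kappa\rightarrow_p[\kappa]^2_{\aleph_0}$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~A, (1) implies (2) and (3). Clause~(3) implies (4), and (2) implies (1) by Proposition~\ref{upper}.

That (4) implies (1) is a standard diagonalization. Let $\kappa=2^{\aleph_0}$ and $p:[\kappa]^2\rightarrow\omega$, and enumerate $[\kappa]^{\aleph_0}\times{}^\omega\omega$ as $\langle(A_\gamma,\tau_\gamma)\mid\gamma<\kappa\rangle$.
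For each $\beta<\kappa$, apply Martin's Axiom to the finite partial functions from $\beta$ to $\omega$ to obtain $c(\cdot,\beta)$ such that, for every $\gamma<\beta$ with $A_\gamma\s\beta$, some $\alpha\in A_\gamma$ satisfies $c(\alpha,\beta)=\tau_\gamma(p(\alpha,\beta))$.
Given $X\in[\kappa]^\kappa$ and $\tau\in{}^\omega\omega$, choose $\gamma$ with $A_\gamma\s X$ and $\tau_\gamma=\tau$, and then choose $\beta\in X$ above $\gamma$ and $\sup(A_\gamma)$. This yields a pair from $X$ on which $c$ agrees with $\tau\circ p$.
\end{proof}

\section{Relations over partitions at successors of singular cardinals}

We begin with the negative result.

\begin{proof}[Proof of Theorem~B]
By Shelah's theorem on scales \cite[Chapter~II, Theorem~1.5]{shca}, there are a strictly increasing sequence $\langle\lambda_i\mid i<\cf(\lambda)\rangle$ of infinite regular cardinals with supremum $\lambda$ and a sequence $\langle g_\beta\mid\beta<\lambda^+\rangle$ that is increasing and cofinal in $\prod_i\lambda_i$ under eventual domination.
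Fix $e:[\lambda^+]^2\rightarrow\lambda$ with injective fibers. For $\alpha<\beta<\lambda^+$, let $\ell(\alpha,\beta)$ be the least $i$ such that both $p(\alpha,\beta)$ and $e(\alpha,\beta)$ are below $\lambda_i$, and put
$$c(\alpha,\beta):=g_\beta(\ell(\alpha,\beta)+1).$$

Suppose that $X\in[\lambda^+]^{\lambda^+}$ and $\nu<\lambda$ form a counterexample. The pairs with $\ell(\alpha,\beta)=i$ lie in at most $\lambda_i$ cells. So, whenever $\lambda_i\ge\nu$, the set
$$Y_i:=\{c(\alpha,\beta)\mid(\alpha,\beta)\in[X]^2\ \&\ \ell(\alpha,\beta)=i\}$$
is a subset of $\lambda_{i+1}$ of size at most $\lambda_i$, and hence is bounded in $\lambda_{i+1}$.
We may therefore choose $\beta\in X$ with $|X\cap\beta|=\lambda$ so large that $g_\beta(i+1)>\sup(Y_i)$ for all sufficiently large $i$.
As $e(\cdot,\beta)$ is injective, the values $\ell(\alpha,\beta)$ for $\alpha\in X\cap\beta$ are unbounded in $\cf(\lambda)$. For each such value $i$ we have $g_\beta(i+1)\in Y_i$, which is a contradiction.
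\end{proof}

\begin{cor}
Assume $\gch$. For all infinite cardinals $\lambda<\kappa$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is regular;
\item in some cofinality-preserving extension there is $p:[\kappa]^{<\omega}\rightarrow\lambda$ such that $z_p(c)\le\lambda$ for all $c:[\kappa]^{<\omega}\rightarrow\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Clause~(1) implies (2) by Fact~\ref{con} and Theorem~A. If $p$ is as in (2), then its restriction to $[\lambda^+]^2$ satisfies $\lambda^+\rightarrow_p(\lambda^+)^2_\lambda$, so $\lambda$ is regular by Theorem~B.
\end{proof}

We turn to Theorem~C. Call a normal measure $U$ on $\lambda$ \emph{$\kappa$-directed} iff for any $\kappa$ members of $U$ there is a member of $U$ that is contained in each of them modulo a bounded set.
For the basic properties of Prikry forcing see \cite[\S1]{gitik}, and for related arguments about ground model sets in Prikry extensions see \cite{gitik17}.

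\begin{lemma}\label{prikry}
Suppose that $U$ is a $\kappa$-directed normal measure on $\lambda$, and that $p:[\kappa]^{<\omega}\rightarrow\lambda$ satisfies $z_p(d)\le\lambda$ for all $d:[\kappa]^{<\omega}\rightarrow\lambda$.
After Prikry forcing with $U$, we have $z_p(c)\le\lambda$ for all $\theta<\lambda$ and $c:[\kappa]^{<\omega}\rightarrow\theta$.
\end{lemma}
\begin{proof}
Let $C$ be the Prikry sequence, and let $\dot c$ be a name for $c$ that is forced to be a coloring with values in $\theta$.
By the Prikry property and the $\lambda$-completeness of $U$, for all $u\in[\kappa]^{<\omega}$ and $s\in[\lambda]^{<\omega}$ there are $A_{u,s}\in U$ and $t(u,s)<\theta$ such that $(s,A_{u,s})$ forces $\dot c(u)=t(u,s)$. By normality,
$$A_u:=\{\beta<\lambda\mid\beta\in A_{u,s}\text{ for all }s\in[\beta]^{<\omega}\}\in U.$$
Choose $A\in U$ and ordinals $\gamma_u<\lambda$ with $A\setminus\gamma_u\s A_u$ for all $u$. There is $\rho<\lambda$ with $C\setminus\rho\s A$. Replacing $\gamma_u$ by $\max\{\gamma_u,\rho\}$, we may assume that $C\setminus\gamma_u\s A_u$ for all $u$, while $\langle\gamma_u\mid u\in[\kappa]^{<\omega}\rangle$ is still in the ground model.

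For $s:=C\cap\gamma_u$ we have $C\setminus s\s A_{u,s}$, so $(s,A_{u,s})$ is in the generic filter. Hence $c(u)=t(u,C\cap\gamma_u)$. In particular, $c(u)$ is a function of
$$d(u):=\bigl(\gamma_u,\langle t(u,s)\mid s\in[\gamma_u]^{<\omega}\rangle\bigr).$$
The coloring $d$ lies in the ground model and takes values in $V_\lambda$, which has size $\lambda$. So $z_p(d)\le\lambda$, and every $(p,d)$-homogeneous set is $(p,c)$-homogeneous.
\end{proof}

Prikry forcing preserves cardinals, gives $\lambda$ cofinality $\omega$, and adds no bounded subsets of $\lambda$. Theorem~C therefore follows from Lemma~\ref{prikry} and the next theorem.
The method of building the measure along the iteration is due to D\v{z}amonja and Shelah \cite{ds}, and the use of a diamond sequence for this purpose is from \cite{cdmms}; see also \cite{gs}.

\begin{thm}\label{model}
Suppose that $\gch$ holds, $\lambda$ is supercompact and $\kappa>\lambda$. In some forcing extension preserving all cardinals $\ge\lambda$, there are $U$ and $p$ as in the hypothesis of Lemma~\ref{prikry}.
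\end{thm}
\begin{proof}
Increasing $\kappa$ if necessary, assume that it is regular and greater than $\lambda^+$. Put $\Upsilon:=\kappa^+$. First perform Laver's preparation \cite{laver}, and call the resulting model $V$. Then $\gch$ holds in $V$ from $\lambda$ on, and Laver's proof gives the following.
\begin{enumerate}
\item[(L)] If $G$ is generic for a $\lambda$-directed closed poset of size at most $\Upsilon$, then there is a further extension $V[G][H]$, with no new $\Upsilon$-sequences of elements of $V[G]$, in which there is an elementary embedding $j:V\rightarrow N$ with critical point $\lambda$ such that $j(\lambda)>\Upsilon$, $G\in N$ and ${}^\Upsilon N\s N$.
\end{enumerate}
By \cite{diamonds}, $\diamondsuit(E^\Upsilon_{\lambda^+})$ holds in $V$. So we may fix a continuous increasing sequence $\langle W_\xi\mid\xi<\Upsilon\rangle$ of sets of size $\kappa$ with union $H_\Upsilon$, and sets $S_\xi\s W_\xi$, such that every $S\s H_\Upsilon$ satisfies $S\cap W_\xi=S_\xi$ for stationarily many $\xi\in E^\Upsilon_{\lambda^+}$.

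For a normal measure $U'$ on $\lambda$, the Mathias poset $\mathbb M(U')$ consists of pairs $(s,X)\in[\lambda]^{<\lambda}\times U'$ with every element of $s$ below every element of $X$. Here $(t,Y)\le(s,X)$ iff $s\s t$, $t\setminus s\s X$ and $Y\s X$.
Greatest lower bounds are obtained by taking the union of the stems and the intersection of the second coordinates, and conditions with equal stems are compatible. So $\mathbb M(U')$ is $\lambda$-suitable. The union of the stems in a generic filter is contained in every member of $U'$ modulo a bounded set.

Define an iteration $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi\mid\xi<\Upsilon\rangle$ with supports of size $<\lambda$ and limit $\mathbb P$, as follows.
\begin{itemize}
\item $\mathbb Q_0:=\add(\lambda,\kappa)$. In the extension, fix a test family.
\item $\mathbb Q_1$ is the poset of Lemma~\ref{capture} for this family. Let $p$ be the partition that it adds.
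\item For $\xi\in E^\Upsilon_{\lambda^+}$, if $S_\xi$ is a $\mathbb P_\xi$-name whose value is a normal measure $U'$ on $\lambda$, then $\mathbb Q_\xi:=\mathbb M(U')$. Otherwise $\mathbb Q_\xi$ is trivial.
\item For all other $\xi$, $\mathbb Q_\xi:=\mathbb Q(p,c_\xi)$, where the names for the colorings $c_\xi:[\kappa]^{<\omega}\rightarrow\lambda$ are supplied by the usual bookkeeping.
\end{itemize}
All iterands are $\lambda$-directed closed, and hence so is $\mathbb P$. By \cite[Theorem~1.2]{cdmms}, an iteration of $\lambda$-suitable posets with supports of size $<\lambda$ has the $\lambda^+$-stationary chain condition. (That theorem assumes, in place of Clause~(a), that any two pointwise compatible decreasing $\omega$-sequences have a common lower bound. This follows from (a) and (b).)
By induction, all iterands are $\lambda$-suitable. Indeed, at each stage $\xi\ge2$ the test family is still a test family and $p$ is still Cohen and captures it, so Theorems \ref{key} and~\ref{homog} apply.

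As $\kappa^\lambda=\kappa$, we may take $\mathbb P_\xi$ to be an element of $H_\Upsilon$ for every $\xi<\Upsilon$. Let $G\s\mathbb P$ be generic. Write $G_\xi$ for its restriction to $\mathbb P_\xi$, and $G(\xi)$ for the induced filter on $\mathbb Q_\xi$.
Every $\kappa$-sequence of ordinals in $V[G]$ lies in some $V[G_\xi]$. So the bookkeeping can handle all colorings, and in $V[G]$ we have $z_p(c)\le\lambda$ for all $c:[\kappa]^{<\omega}\rightarrow\lambda$.
It remains to find the measure. Let $H$, $j$ and $N$ be given by (L). Below, a \emph{nice name} is a nice name for a subset of $\lambda$. There are at most $\kappa$ nice $\mathbb P_\xi$-names for each $\xi<\Upsilon$.

\begin{claim}
In $V[G][H]$ there is a decreasing sequence of conditions $q_\xi\in j(\mathbb P_\xi)$, for $\xi<\Upsilon$, such that:
\begin{enumerate}
\item $q_\xi\le j(r)$ for all $r\in G_\xi$;
\item $q_\xi$ decides ``$\lambda\in j(\dot X)$'' for every nice $\mathbb P_\xi$-name $\dot X$;
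\item if $\mathbb Q_\xi=\mathbb M(U_\xi)$, where
$$U_\xi:=\{\dot X^{G_\xi}\mid\dot X\text{ is a nice $\mathbb P_\xi$-name and }q_\xi\Vdash\lambda\in j(\dot X)\},$$
then the union $A_\xi$ of the stems in $G(\xi)$ belongs to $U_{\xi+1}$.
\end{enumerate}
\end{claim}
\begin{proof}
Since ${}^\Upsilon N\s N$ and $j(\lambda)>\Upsilon$, decreasing sequences of length at most $\Upsilon$ in $j(\mathbb P_\xi)$ have lower bounds. So any condition can be extended to one that satisfies (2), and we need only take care of (1) and (3).

At a limit $\xi$, take a lower bound of the earlier conditions. For $r\in G_\xi$, the support of $j(r)$ is the pointwise image of the support of $r$, so this lower bound extends $j(r)$.

For the successor step, let $K\s j(\mathbb P_\xi)$ be generic with $q_\xi\in K$. By (1), $j$ lifts to an embedding $j:V[G_\xi]\rightarrow N[K]$. By (2),
\begin{equation}\label{derived}
U_\xi=\{X\in\mathcal P(\lambda)\cap V[G_\xi]\mid\lambda\in j(X)\}.
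\end{equation}
The set $j[G(\xi)]$ belongs to $N[K]$, as it can be computed from $K$, from $G$ and from the restriction of $j$ to a set of $\kappa$ many names. It is directed and has size $<j(\lambda)$, so it has a lower bound in $j(\mathbb Q_\xi)$.

If $\mathbb Q_\xi=\mathbb M(U_\xi)$, we use the particular lower bound
$$\Bigl(A_\xi\cup\{\lambda\},\ \bigcap\{j(X)\mid(s,X)\in G(\xi)\}\setminus(\lambda+1)\Bigr).$$
This is a condition because $j(U_\xi)$ is $j(\lambda)$-complete. It extends $j(s,X)=(s,j(X))$ for each $(s,X)\in G(\xi)$, because $s\s A_\xi$, $A_\xi\setminus s\s X\s j(X)$ and, by \eqref{derived}, $\lambda\in j(X)$. It also forces $\lambda$ into the generic set.
Appending to $q_\xi$ a name for the chosen lower bound secures (1) at $\xi+1$ and (3) at $\xi$.
\end{proof}

By \eqref{derived}, each $U_\xi$ is a nonprincipal ultrafilter on $\mathcal P(\lambda)\cap V[G_\xi]$ that is $\lambda$-complete and normal with respect to sequences from $V[G_\xi]$. These ultrafilters increase with $\xi$.
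Their union $U$ is a subset of $V[G]$ of size at most $\Upsilon$, so $U\in V[G]$. Thus $U$ is a normal measure in $V[G]$, and $U\cap V[G_\xi]=U_\xi$ for all $\xi$.

\begin{claim}
$U$ is $\kappa$-directed.
\end{claim}
\begin{proof}
Fix a $\mathbb P$-name $\dot U$ for $U$, and let $S\s H_\Upsilon$ be the set of pairs $(\dot X,r)$ such that $\dot X$ is a nice $\mathbb P$-name and $r\Vdash\dot X\in\dot U$.
By the chain condition, there is a club such that the following hold for each of its members $\xi$ of cofinality $\lambda^+$:
\begin{itemize}
\item $S\cap W_\xi$ consists of those $(\dot X,r)\in S$ for which $\dot X$ is a nice $\mathbb P_\xi$-name and $r\in\mathbb P_\xi$;
\item for each nice $\mathbb P_\xi$-name $\dot X$, some maximal antichain of $\mathbb P$ deciding ``$\dot X\in\dot U$'' is contained in $\mathbb P_\xi$.
\end{itemize}
For such $\xi$, the set $S\cap W_\xi$ is a $\mathbb P_\xi$-name whose value is $U\cap V[G_\xi]=U_\xi$. By the choice of the sets $S_\xi$, it follows that $\mathbb Q_\xi=\mathbb M(U_\xi)$ for unboundedly many $\xi<\Upsilon$.
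Any $\kappa$ members of $U$ belong to $U_\xi$ for one such $\xi$. Then $A_\xi\in U$ is contained in each of them modulo a bounded set.
\end{proof}

So $V[G]$ is the required model.
\end{proof}

The strong limit cardinal in Theorem~C has countable cofinality and is a former large cardinal. We do not know whether $\aleph_{\omega+1}\rightarrow_p(\aleph_{\omega+1})^2_2$ can hold for a partition $p$ with $\aleph_\omega$ cells while $\aleph_\omega$ is a strong limit.

\begin{thebibliography}{99}

\bibitem{cks} W.~Chen-Mertens, M.~Kojman and J.~Stepr\={a}ns, \emph{Strong colorings over partitions}, Bull. Symb. Log. \textbf{27} (2021), 67--90.

\bibitem{cdmms} J.~Cummings, M.~D\v{z}amonja, M.~Magidor, C.~Morgan and S.~Shelah, \emph{A framework for forcing constructions at successors of singular cardinals}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1403.6795.

\bibitem{ds} M.~D\v{z}amonja and S.~Shelah, \emph{Universal graphs at the successor of a singular cardinal}, J. Symbolic Logic \textbf{68} (2003), 366--388.

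\bibitem{gs} S.~Garti and S.~Shelah, \emph{Partition calculus and cardinal invariants}, arXiv:1112.5772.

\bibitem{gitik} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{gitik17} M.~Gitik, \emph{On density of old sets in Prikry type extensions}, Proc. Amer. Math. Soc. \textbf{145} (2017), 881--887.

\bibitem{krs1} M.~Kojman, A.~Rinot and J.~Stepr\={a}ns, \emph{Ramsey theory over partitions I: Positive Ramsey relations from forcing axioms}, arXiv:2102.07241.

\bibitem{krs2} M.~Kojman, A.~Rinot and J.~Stepr\={a}ns, \emph{Ramsey theory over partitions II: Negative Ramsey relations and pump-up theorems}, arXiv:2204.14101.

\bibitem{krs3} M.~Kojman, A.~Rinot and J.~Stepr\={a}ns, \emph{Ramsey theory over partitions III: Strongly Luzin sets and partition relations}, arXiv:2104.09148.

\bibitem{laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

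\bibitem{ramsey} F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{sh80} S.~Shelah, \emph{A weak generalization of MA to higher cardinals}, Israel J. Math. \textbf{30} (1978), 297--306.

\bibitem{shca} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{diamonds} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\bibitem{sierpinski} W.~Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{2} (1933), 285--287.

\bibitem{tod87} S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{tod94} S.~Todor\v{c}evi\'c, \emph{Some partitions of three-dimensional combinatorial cubes}, J. Combin. Theory Ser. A \textbf{68} (1994), 410--437.

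\end{thebibliography}

\end{document}
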